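\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\W}{W^{s,p}_0(\Omega)}

\title[Concentration for nearly critical nonlocal problems]{An elementary proof of concentration for nearly critical nonlocal problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mosconi and Squassina proved that ground states of $(-\Delta_p)^su=|u|^{q-2}u$ in a bounded domain concentrate at one point as $q$ tends to the critical exponent. We deduce this from the Sobolev inequality alone, applying it to the solution plus a small bump placed outside the domain, and to the solution times a cut-off. We also give a short proof of their theorem on higher energy levels. For $p=2$, a similar perturbation keeps the concentration point away from any Lipschitz boundary.
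\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $s\in(0,1)$, $p>1$ and $N>ps$, and put $p^*=Np/(N-ps)$. Given a bounded domain $\Omega\subset\R^N$, with no assumption on its boundary, and $0<\eps<p^*-p$, we study
\begin{equation}\label{prob}
\begin{cases}
(-\Delta_p)^su=|u|^{p^*-2-\eps}u&\text{in $\Omega$},\\
u=0&\text{in $\R^N\setminus\Omega$}.
\end{cases}
\end{equation}
With the notation
\[
|D^su|^p(x)=\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dy,\qquad [u]^p=\int_{\R^N}|D^su|^p\,dx,
\]
the weak solutions of \eqref{prob} are the critical points of
\[
I_\eps(u)=\frac1p[u]^p-\frac1{p^*-\eps}\int_\Omega|u|^{p^*-\eps}\,dx
\]
on $\W=\{u\in L^p(\R^N):[u]<\infty,\ u=0\text{ in }\R^N\setminus\Omega\}$. A \emph{ground state} is a minimizer of $I_\eps$ on the Nehari set $\{u\neq0:\langle dI_\eps(u),u\rangle=0\}$.

For the Laplacian, the blow-up of ground states as $\eps\to0$ was described in \cite{AP} for balls and in \cite{H,R} for smooth domains. The $p$-Laplacian was treated in \cite{GP}, and the fractional problem with $p=2$ in \cite{PP,PPS}. For general $s$ and $p$ the result is due to Mosconi and Squassina \cite[Theorem 1.1]{MS}, and our main purpose is to give it a simpler proof. Below, $\S$ is the best Sobolev constant, defined in \eqref{sob}.

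\begin{theorem}[Ground states]\label{main}
Let $u_n$ be ground states of \eqref{prob} for $\eps_n\downarrow0$. Then:
\begin{enumerate}
\item $u_n\to0$ in $L^q(\R^N)$ for every $1\le q<p^*$;
\item along any subsequence on which $|u_n|^{p^*}$ converges weakly in the sense of measures, there is a point $\bar x\in\overline\Omega$ for which
\[
|u_n|^{p^*}\weakto\S^{\frac N{ps}}\delta_{\bar x},\qquad |D^su_n|^p\weakto\S^{\frac N{ps}}\delta_{\bar x}.
\]
\end{enumerate}
\end{theorem}

We also recover \cite[Theorem 1.2]{MS}, and we extend \cite[Theorem 1.3]{MS} from $C^{1,1}$ to Lipschitz domains.

\begin{theorem}[Higher states]\label{higher}
Let $u_n$ be solutions of \eqref{prob} for $\eps_n\downarrow0$, with $u_n\weakto u$ in $\W$ and
\[
I_{\eps_n}(u_n)\to c,\qquad \tfrac sN\,\S^{\frac N{ps}}<c<2\tfrac sN\,\S^{\frac N{ps}}.
\]
After passing to a subsequence, either
\begin{enumerate}
\item $u_n\to u$ in $\W$, and $u$ is a positive or a negative solution of \eqref{prob} with $\eps=0$; or
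\item $u=0$, and $|D^su_n|^p\weakto\frac Ns\,c\,\delta_{\bar x}$ for some $\bar x\in\overline\Omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Inner concentration]\label{inner}
Let $p=2$ and let $\bar x$ be as in Theorem~\ref{main}. If $\Omega$ contains a ball of radius $\rho$ and is disjoint from $B_r(z)$, then
\begin{equation}\label{dist}
|\bar x-z|^2\ge c_0\,r\rho,\qquad c_0=c_0(N,s)>0.
\end{equation}
In particular, $\bar x\in\Omega$ whenever $\Omega$ is Lipschitz.
\end{theorem}

The remaining statement \cite[Theorem 1.4]{MS}, on annuli, is incompatible with \eqref{dist} when the annulus is thick; see Remark~\ref{annuli}.

We now compare our proof of Theorem~\ref{main} with the earlier ones. The proof in \cite{MS} establishes a nonlocal concentration-compactness principle (see also \cite{FSS}), bounds its atoms from below, and computes the limit energy from the decay of Sobolev optimizers \cite{BMS}. For $p=2$, Palatucci and Pisante \cite[Theorem 1.6]{PP} observe instead that ground states form an optimizing sequence for $\S$, and we keep this observation. Their route still has to show that the weak limit is zero. This takes a compact embedding, a decomposition of the defect of compactness, and the non-attainment of $\S$ in $\Omega$, which in turn rests on the classification of optimizers or on a strong maximum principle.

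We replace all of these by one computation. Adding to $u\ge0$ a small positive bump supported outside $\Omega$ increases the $L^{p^*}$ norm. Because the energy is nonlocal, it also \emph{decreases} $[u]^p$, at a rate comparable to $\int u^{p-1}$. The Sobolev inequality on $\R^N$ then forces
\begin{equation}\label{rem}
[u]^p-\S|u|_{p^*}^p\ge C^{-1}\Big(\int_\Omega|u|^{p-1}\,dx\Big)^{\frac p{p-1}}\qquad\text{for all $u\in\W$},
\end{equation}
so optimizing sequences tend to zero. After this, two cut-offs finish the proof. The only result on fractional spaces that we quote for Theorem~\ref{main} is $\S>0$.

The idea of obtaining a remainder term from a competitor that leaves the domain goes back to Brezis and Lieb \cite{BL2} for $s=1$, $p=2$. For fractional $s$ and $p=2$, a stronger remainder than \eqref{rem} is derived in \cite{CFW} from a stability theorem. We know of no earlier statement of \eqref{rem} for $p\neq2$. The cut-off step is the easy case, with zero limit, of the argument of Lions \cite{L}. The proof of Theorem~\ref{higher} follows standard lines and borrows the sign argument of \cite{MS}. Theorem~\ref{inner} is proved by comparing energies, in the spirit of \cite{FGM}, whereas \cite{MS} uses moving planes. For smooth domains and $N\ge2$, the much finer analysis of \cite{DIS} shows that $\bar x$ is a critical point of the Robin function.

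\medskip
\noindent\emph{Structure of the paper.} Section 2 contains three short lemmas. Section 3 derives Theorem~\ref{main} from them, and then Theorem~\ref{higher}. Section 4 is devoted to Theorem~\ref{inner}.

\section{Preliminaries}

\subsection{Notation}
We write $|\cdot|_q$ for the norm of $L^q(\R^N)$, and $u_\pm=\max\{\pm u,0\}$. We set
\[
\nabla^su(x,y)=\frac{u(x)-u(y)}{|x-y|^{s+N/p}},
\]
so that $[u]$ is the norm of $\nabla^su$ in $L^p(\R^{2N})$. Clearly $[\,|u|\,]\le[u]$. Weak convergence of measures is tested against bounded continuous functions. For measures carried by the compact set $\overline\Omega$, this is the same as testing against $C_c(\R^N)$. Throughout,
\[
q_n=p^*-\eps_n,\qquad \theta=\frac p{p^*}\in(0,1),\qquad M=\S^{\frac N{ps}},\qquad\text{so that}\quad\S M^\theta=M.
\]

\subsection{Variational framework}
The fractional Sobolev inequality \cite[Theorem 6.5]{DPV} states that
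\begin{equation}\label{sob}
\S:=\inf\Big\{\frac{[v]^p}{|v|_{p^*}^p}:\ v\in L^p(\R^N)\setminus\{0\}\text{ has compact support},\ [v]<\infty\Big\}>0.
\end{equation}
This quotient is invariant under translations and dilations, so its infimum over $\W\setminus\{0\}$ is also $\S$. For $q=p^*-\eps$ and $v\in\W$, H\"older's inequality gives
\begin{equation}\label{hold}
|v|_q\le|\Omega|^{\frac1q-\frac1{p^*}}|v|_{p^*}.
\end{equation}
Let $\S_q$ be the infimum of $[v]^p/|v|_q^p$ over $\W\setminus\{0\}$. The ray through $v\neq0$ meets the Nehari set at exactly one point $w$. There $[w]^p=([v]^p/|v|_q^p)^{q/(q-p)}$ and $I_\eps(w)=(\frac1p-\frac1q)[w]^p$. Hence a ground state $u$ satisfies
\begin{equation}\label{gs}
[u]^p=\S_q|u|_q^p=\S_q^{\frac q{q-p}}.
\end{equation}

\begin{lemma}[Limit energy]\label{energy}
If $u_n$ are ground states for $\eps_n\downarrow0$, then $[u_n]^p\to M$ and $|u_n|_{p^*}^{p^*}\to M$.
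\end{lemma}

\begin{proof}
For each fixed $v\in\W$ we have $|v|_{q_n}\to|v|_{p^*}$ by dominated convergence, so $\limsup_n\S_{q_n}\le\S$. On the other hand, by \eqref{sob}, \eqref{gs} and \eqref{hold},
\[
\S\le\frac{[u_n]^p}{|u_n|_{p^*}^p}\le(1+o(1))\,\S_{q_n}.
\]
Thus both $\S_{q_n}$ and this quotient tend to $\S$. Now \eqref{gs} gives $[u_n]^p\to M$, and then $|u_n|_{p^*}^p\to M/\S=M^\theta$.
\end{proof}

\subsection{Two consequences of the Sobolev inequality}

\begin{lemma}[Exterior bump]\label{bump}
Inequality \eqref{rem} holds with $C=C(N,s,p,\Omega)>0$.
\end{lemma}

\begin{proof}
Replacing $u$ by $|u|$, assume $u\ge0$, and put $m=\int_\Omega u^{p-1}\,dx$. Fix $\phi\in C_c^\infty(\R^N\setminus\overline\Omega)$ with $\phi\ge0$ and $[\phi]=1$. Since $\Omega$ is bounded,
\[
\kappa:=\inf_{x\in\Omega}\int_{\R^N}\frac{\phi(y)}{|x-y|^{N+ps}}\,dy>0.
\]
For $a,b\ge0$ we have
\begin{equation}\label{ab}
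|a-b|^p\le a^p-a^{p-1}b+2b^p.
\end{equation}
Indeed, if $a\ge b$ then $(a-b)^p\le a^{p-1}(a-b)$, and if $a<b$ then $(b-a)^p$ and $a^{p-1}b$ are both at most $b^p$.

As $u$ and $\phi$ are nonnegative with disjoint supports, $\nabla^su\,\nabla^s\phi\le0$. So for $t\ge0$ we have $|\nabla^s(u+t\phi)|=|a-b|$, with $a=|\nabla^su|$ and $b=t|\nabla^s\phi|$. On $\Omega\times(\R^N\setminus\Omega)$ the product $a^{p-1}b$ equals $t\,u(x)^{p-1}\phi(y)|x-y|^{-N-ps}$. Integrating \eqref{ab} over $\R^{2N}$ therefore gives
\[
\S|u|_{p^*}^p\le\S|u+t\phi|_{p^*}^p\le[u+t\phi]^p\le[u]^p-\kappa mt+2t^p.
\]
The choice $t^{p-1}=\kappa m/4$ yields $[u]^p-\S|u|_{p^*}^p\ge2(\kappa m/4)^{p/(p-1)}$.
\end{proof}

\begin{lemma}[Cut-off]\label{cut}
Let $\varphi:\R^N\to[0,1]$ be Lipschitz. There is $C_\varphi$ such that, for all $u\in\W$,
\[
\S^{\frac1p}|\varphi u|_{p^*}\le\Big(\int_{\R^N}\varphi^p|D^su|^p\,dx\Big)^{\frac1p}+C_\varphi|u|_p.
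\]
\end{lemma}

\begin{proof}
We have $\nabla^s(\varphi u)=\varphi(x)\nabla^su+u(y)\nabla^s\varphi$. Since $|\varphi(x)-\varphi(y)|\le C\min\{1,|x-y|\}$, the integral $\int|\nabla^s\varphi|^p\,dx$ is bounded uniformly in $y$. Hence
\begin{equation}\label{leib}
\|\nabla^s(\varphi u)-\varphi(x)\nabla^su\|_{L^p(\R^{2N})}\le C_\varphi|u|_p.
\end{equation}
Now apply \eqref{sob} to $\varphi u$ and use the triangle inequality.
\end{proof}

\section{The limit $\eps\to0$}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemma~\ref{energy}, $[u_n]^p-\S|u_n|_{p^*}^p\to M-\S M^\theta=0$. By Lemma~\ref{bump}, $\int|u_n|^{p-1}\,dx\to0$, so $u_n\to0$ in measure. For $1\le q<p^*$ and $\tau>0$,
\[
|u_n|_q^q\le\tau^q|\Omega|+|u_n|_{p^*}^q\,|\{|u_n|>\tau\}|^{1-\frac q{p^*}}=\tau^q|\Omega|+o(1).
\]
As $\tau$ is arbitrary, $u_n\to0$ in $L^q(\R^N)$.

(2) Along the given subsequence write $|u_n|^{p^*}\weakto M\nu$, and set $\mu_n=M^{-1}|D^su_n|^p\,dx$. By Lemma~\ref{energy}, $\nu$ is a probability measure on $\overline\Omega$ and $\mu_n(\R^N)\to1$. Since $|u_n|_p\to0$ and $\S M^\theta=M$, Lemma~\ref{cut} gives
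\begin{equation}\label{key}
\Big(\int\varphi^{p^*}\,d\nu\Big)^\theta\le\liminf_n\int\varphi^p\,d\mu_n\qquad\text{for every Lipschitz $\varphi:\R^N\to[0,1]$}.
\end{equation}
Take $\bar x$ in the support of $\nu$. All balls below are centered at $\bar x$. Given $0<r<R$, choose two such functions with disjoint supports, the first equal to $1$ on $\overline B_r$ and the second equal to $1$ outside $B_R$. Adding the two instances of \eqref{key}, we get
\[
\nu(\overline B_r)^\theta+\nu(\R^N\setminus B_R)^\theta\le1.
\]
As $R\downarrow r$ this becomes $a^\theta+(1-a)^\theta\le1$, where $a=\nu(\overline B_r)>0$. Since $\theta<1$, we must have $a=1$. This holds for every $r>0$, so $\nu=\delta_{\bar x}$.

Finally, use \eqref{key} with $\varphi(\bar x)=1$ and $\varphi=0$ outside $B_r$. It gives $\liminf_n\mu_n(B_r)\ge1$ for every $r>0$. Together with $\mu_n(\R^N)\to1$, this means $\mu_n\weakto\delta_{\bar x}$.
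\end{proof}

The proof of the main theorem is now complete. For Theorem~\ref{higher} we quote three more facts.
\begin{itemize}
\item The embedding $\W\hookrightarrow L^p(\Omega)$ is compact (apply \cite[Theorem 7.1]{DPV} in a ball containing $\Omega$).
\item If $f_n$ is bounded in $L^p$ and $f_n\to f$ a.e., then $\|f_n\|_p^p-\|f_n-f\|_p^p\to\|f\|_p^p$ \cite{BL1}.
\item If $0\le u\in\W$ and $(-\Delta_p)^su\ge0$ weakly in $\Omega$, then $u=0$ or $u>0$ a.e.\ in $\Omega$ \cite{DQ}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{higher}]
Testing the equation with $u_n$ gives $[u_n]^p=|u_n|_{q_n}^{q_n}\to L$, where $L=\frac Nsc<2M$. We may assume that $u_n\to u$ in $L^p$ and a.e. We will repeatedly use that
\begin{equation}\label{gap}
\ell\ge0\ \text{ and }\ \S\ell^\theta\le\ell\quad\Longrightarrow\quad\ell=0\ \text{ or }\ \ell\ge M.
\end{equation}

\emph{Case $u\neq0$.} The sequences $|\nabla^su_n|^{p-2}\nabla^su_n$ and $|u_n|^{q_n-2}u_n$ are bounded in $L^{p'}(\R^{2N})$ and $L^{(p^*)'}(\Omega)$ respectively. They converge a.e., hence weakly, so $u$ solves \eqref{prob} with $\eps=0$. Testing with $\pm u_\pm$ gives $\S|u_\pm|_{p^*}^p\le[u_\pm]^p\le|u_\pm|_{p^*}^{p^*}$. By \eqref{gap}, each of $|u_\pm|_{p^*}^{p^*}$ is zero or at least $M$. Their sum is $[u]^p\le L<2M$. Thus $[u]^p\ge M$, and $u$ has one sign, which is strict by \cite{DQ}.

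By \cite{BL1}, $[u_n-u]^p\to\ell:=L-[u]^p<M$. The functions $|u_n|^{q_n}-|u_n-u|^{q_n}$ tend to $|u|^{p^*}$ a.e. They are bounded in absolute value by $p^*(1+|u_n|+|u|)^{p^*-1}|u|$, so they are uniformly integrable by H\"older's inequality. Vitali's theorem gives $|u_n-u|_{q_n}^{q_n}\to L-|u|_{p^*}^{p^*}=\ell$. Then $\S\ell^\theta\le\ell$ by \eqref{sob} and \eqref{hold}, and $\ell=0$ by \eqref{gap}.

\emph{Case $u=0$.} Along a subsequence, $|u_n|^{q_n}\weakto\mu$, a measure of mass $L$ on $\overline\Omega$. Let $\varphi$ be as in Lemma~\ref{cut}. Testing with $\varphi u_n$ and using \eqref{leib}, we find
\[
\Big|\int\varphi|D^su_n|^p\,dx-\int\varphi|u_n|^{q_n}\,dx\Big|\le C_\varphi[u_n]^{p-1}|u_n|_p\to0.
\]
Hence $|D^su_n|^p\weakto\mu$ as well. Lemma~\ref{cut}, \eqref{hold} and $\varphi^{q_n}\ge\varphi^{p^*}$ now give $\S(\int\varphi^{p^*}d\mu)^\theta\le\int\varphi^p\,d\mu$. Letting $\varphi$ decrease to the characteristic function of a closed ball $K$, we get $\S\mu(K)^\theta\le\mu(K)$. By \eqref{gap}, every closed ball centered in the support of $\mu$ has mass at least $M$. Since $L<2M$, the support is a single point.
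\end{proof}

\section{The semilinear case}

Let $p=2$ and $\gamma=N-2s$. In this section, constants depend only on $N$ and $s$. Inequality \eqref{sob} extends by density to $\dot H^s=\{v\in L^{2^*}(\R^N):[v]<\infty\}$, a Hilbert space with scalar product $\langle v,w\rangle=\int_{\R^{2N}}\nabla^sv\,\nabla^sw$. We use two classical facts.
\begin{itemize}
\item The function $U(x)=(1+|x|^2)^{-\gamma/2}$ satisfies $[U]^2=\S|U|_{2^*}^2$ \cite{Lieb}.
\item For $f\in C_c^\infty(\R^N)$, the Riesz potential $g=|\cdot|^{-\gamma}*f$ lies in $\dot H^s$, and $\langle g,w\rangle=k\int fw\,dx$ for all $w\in\dot H^s$, with a constant $k>0$.
\end{itemize}
For $q=2^*-\eps$ we write $\eta=\eps/q$, so that $2^*/q=1+\eta$.

\begin{lemma}\label{upper}
If $\Omega$ contains a ball of radius $\rho$ and $\eps$ is small, then $\S_q\le\S\,(C\rho^{-\gamma}/\eta)^\eta$.
\end{lemma}

\begin{proof}
The function $w=(U-\eta)_+$ vanishes outside the ball of radius $R=\eta^{-1/\gamma}$, and $[w]\le[U]$. Since $\gamma(2^*-1)>N$, the integral of $U^{q-1}$ stays bounded for small $\eps$. By convexity and $U\le1$,
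\[
\int w^q\,dx\ge\int U^q\,dx-q\eta\int U^{q-1}\,dx\ge\int U^{2^*}dx-C\eta.
\]
So $|w|_q^2\ge e^{-C\eta}|U|_{2^*}^2$, and $[w]^2/|w|_q^2\le\S e^{C\eta}$. Rescaling $w$ to a ball of radius $\rho$ multiplies this quotient by $(R/\rho)^{2N/q-\gamma}=(R/\rho)^{\gamma\eta}=(\rho^{-\gamma}/\eta)^\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inner}]
Fix $0\le f\in C_c^\infty(B_1(0))$, normalized so that $g=|\cdot|^{-\gamma}*f$ has $[g]^2=\S$. Put $\phi(x)=r^{-\gamma/2}g((x-z)/r)$. Then $\phi$ is positive, continuous and orthogonal to $W^{s,2}_0(\Omega)$, with $[\phi]^2=\S$, and
\begin{equation}\label{phi}
\phi(x)\ge C^{-1}r^{\gamma/2}|x-z|^{-\gamma}\qquad\text{for $|x-z|\ge r$}.
\end{equation}
Let $v=|u_n|/|u_n|_{2^*}$ and $m=\int v^{2^*-1}\phi\,dx>0$. We omit the index $n$, which is taken large. By H\"older's inequality, $1+m^2=\int v^{2^*-1}(v+m\phi)\,dx\le|v+m\phi|_{2^*}$. Hence
\[
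\S(1+2m^2)\le\S|v+m\phi|_{2^*}^2\le[v+m\phi]^2=[v]^2+\S m^2.
\]
Combining this with the weighted arithmetic-geometric mean inequality, we obtain
\begin{equation}\label{lower}
[v]^2\ge\S(1+m^2)\ge\S\Big((1-\eta)+\eta\,\frac{m^2}\eta\Big)\ge\S\Big(\frac{m^2}\eta\Big)^\eta.
\end{equation}

Next, $|v|_q\to1$ by \eqref{gs} and Lemma~\ref{energy}. By Theorem~\ref{main} and H\"older's inequality, the integral of $v^q$ outside any ball centered at $\bar x$ tends to zero. So the probability measures $\sigma=|v|_q^{-q}v^q\,dx$ converge to $\delta_{\bar x}$, and
\[
\beta:=\exp\int\log\phi\,d\sigma\to\phi(\bar x).
\]
The inequalities of Jensen and H\"older give
\[
\beta^\eps|v|_q^q\le\int\phi^\eps v^q\,dx=\int(\phi v^{2^*-1})^\eps(v^{2^*})^{1-\eps}\,dx\le m^\eps.
\]
Therefore, by \eqref{gs} and Lemma~\ref{upper},
\[
[v]^2\le\S_q|v|_q^2\le\S\Big(\frac{C\rho^{-\gamma}}{\beta^2}\cdot\frac{m^2}\eta\Big)^\eta.
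\]
Comparison with \eqref{lower} yields $\beta^2\le C\rho^{-\gamma}$. In the limit $\phi(\bar x)^2\le C\rho^{-\gamma}$, and \eqref{dist} follows from \eqref{phi}.

Suppose finally that $\Omega$ is Lipschitz and $\bar x\in\partial\Omega$. An exterior cone at $\bar x$ contains balls $B_r(z)$ with $r$ arbitrarily small and $|\bar x-z|\le Ar$, for a fixed $A$. Then \eqref{dist} gives $A^2r\ge c_0\rho$, which is false for small $r$.
\end{proof}

\begin{remark}\label{annuli}
For $\Omega=\{r_1<|x|<r_2\}$, take $z=0$, $r=r_1$ and $\rho=(r_2-r_1)/2$ in \eqref{dist}. If $r_2/r_1\ge1+8/c_0$, we get
\[
|\bar x|\ge2r_1>\frac{2r_1r_2}{r_1+r_2}.
\]
So the assertion of \cite[Theorem 1.4]{MS}, that $|\bar x|$ is the harmonic mean of the radii, cannot hold for all annuli.
\end{remark}

\end{document}
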